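# A singular limit problem for strongly stratified rotating fluids in general domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes–Fourier system with gravity and Coriolis force when the Mach, Froude and Rossby numbers vanish at the same rate. For finite-energy weak solutions and ill-prepared data, we prove convergence to a balanced dynamics on which the acoustic, inertial and internal gravity waves exert no force. Under uniform gravity and vertical rotation, the limit is Charney's three-dimensional quasi-geostrophic equation. The result holds with slip or no-slip walls and for any rotation vector. It covers, in particular, every real-analytic container and every real-analytic potential without critical points. The proof is by compensated compactness.

**Mathematics Subject Classification:** 35Q35 (primary); 35B25, 35Q86, 76U60 (secondary).

**Keywords:** Navier–Stokes–Fourier system; strong stratification; fast rotation; ill-prepared data; quasi-geostrophic equation.

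## 1. Introduction

This paper concerns a viscous, heat-conducting gas which rotates rapidly in a strong gravitational field. Its density $\rho$, velocity $u$ and temperature $\vartheta$ obey

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\dfrac1\varepsilon\,\omega\times\rho u+\dfrac1{\varepsilon^2}\nabla p=\operatorname{div}\mathbb S+\dfrac1{\varepsilon^2}\rho\nabla G,\\[6pt]
\partial_t(\rho s)+\operatorname{div}(\rho s u)-\operatorname{div}\Big(\dfrac{\kappa}{\vartheta}\nabla\vartheta\Big)=\sigma,\\[6pt]
\dfrac{d}{dt}\displaystyle\int_\Omega\Big(\frac{\varepsilon^2}2\rho|u|^2+\rho e-\rho G\Big)dx=0 .
\end{cases}\tag{1.1}
$$

Here $p,e,s$ are the pressure, internal energy and entropy, $\mathbb S$ is the viscous stress, $\kappa$ the conductivity and $\sigma$ the entropy production. The vector $\omega$ gives the rotation, and the potential $G$ may include the centrifugal force.

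The Mach, Froude and Rossby numbers all equal $\varepsilon$. Since gravity is as strong as the pressure force, the equilibrium density and entropy vary by amounts of order one. This is the regime of *strong stratification*. Since Charney [4], rotating flows in this regime have been described by the quasi-geostrophic equation.

We ask whether this description is valid for *ill-prepared* data. Such data launch acoustic, inertial and gravity waves whose energy is comparable to that of the mean flow. In a bounded domain these waves cannot escape, and their quadratic interactions could drive the mean flow.

For compressible fluids, ill-prepared data have been treated when one of the effects is absent or weak.

- Rotating flows in a slab, with no gravity or with low stratification, were studied in [14, 15] for barotropic fluids, in [9] for heat-conducting fluids and in [13] for capillary fluids. The results of [10] approach strong stratification without reaching it.
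- For non-rotating barotropic fluids, strong stratification leads to the anelastic limit [17, 23, 24]. There the only waves are acoustic. Chapter 6 of [18] treats heat-conducting fluids at small Péclet number.

With strong stratification and either rotation or gravity waves, the results known to us for compressible flows require well-prepared data and a flat slab. Feireisl, Lu and Novotný [16] and Bocchi, Fanelli and Prange [3] considered rotating barotropic fluids. Basarić, Bella, Feireisl, Oschmann and Titi [2] considered a non-rotating heat-conducting fluid and obtained Majda's layered model [22]. For the constant-coefficient Boussinesq system on the torus, ill-prepared data can be handled by Fourier series [11]. Topography of order one is delicate even for incompressible fluids; see [6] for well-prepared data.

The obstacle is the wave operator. It has variable coefficients, and it is not elliptic at the frequencies of inertial and gravity waves. With sloping walls, operators of this kind can have continuous spectrum and wave attractors [7]. Neither a smooth eigenbasis nor a spectral gap at zero can be expected.

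We prove convergence for ill-prepared data, for the full system (1.1), in general geometries (Theorem 2.3). We also treat the barotropic slab (Theorem 2.6). The Reynolds and Péclet numbers stay fixed, whereas [3, 16] include a vanishing viscosity.

The strategy is that of Fanelli [13], who developed the compensated compactness arguments of [15, 19, 21]. He uses the wave system to write quadratic terms as $\varepsilon\partial_t$ of a bounded quantity, up to remainders. Two terms which cannot be handled separately then cancel. In [13] these come from convection and capillarity. Here they are the Reynolds stress and the entropy flux.

The computation in [13] relies on frequency cut-offs and on the flat geometry, and we use neither. We apply the first step to all products of two linear observables. This shows that the correlation operator of the oscillations commutes with the wave operator. Being compact, it is a sum of eigenmodes, and dissipation makes these modes $H^1$. We then prove the cancellation for each mode. A separate argument deals with the modes of zero frequency.

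Two ingredients have well-known antecedents. The fact that only $H^1$ eigenfunctions survive in a dissipative problem with a fast skew-adjoint term is due to Constantin, Kiselev, Ryzhik and Zlatoš [8]. The cancellation is a low-regularity form of the formal non-acceleration theorems of Charney and Drazin [5], Greenspan [20], and Andrews and McIntyre [1].

Section 2 contains the hypotheses and results, Section 3 the uniform bounds, and Section 4 the passage to the limit. Technical lemmas are proved in the Appendix.

**Notations.** We write $x=(x^h,x^3)$, $\nabla_h^\perp=(-\partial_2,\partial_1)$, $\operatorname{curl}_h=\nabla_h^\perp\cdot$ and $L^p_T(X)=L^p(0,T;X)$. "Smooth" means $C^\infty(\overline\Omega)$. A star denotes complex conjugation, and the dot product is always bilinear. Constants do not depend on $\varepsilon$, which is assumed small.

## 2. Basic definitions and results

### 2.1. General setting

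Let $\Omega$ be a bounded connected open subset of $\mathbb R^3$ or of $\mathbb T^2\times\mathbb R$, with smooth boundary and outer normal $n$. Let $G$ be smooth and let $\omega\in\mathbb R^3$, possibly zero. The walls are insulated, $\partial_n\vartheta=0$, and we impose one of the conditions

$$
u\cdot n=0,\quad(\mathbb Sn)\times n=0\quad\text{(slip)},\qquad\text{or}\qquad u=0\quad\text{(no-slip)}.
$$

We denote by $H^1_{bc}$ the space of $H^1$ fields with $u\cdot n=0$, respectively $u=0$, on $\partial\Omega$.

The constitutive laws are those of [18]. With $Z=\rho\vartheta^{-3/2}$ and $a_0>0$,

$$
p=\vartheta^{5/2}P(Z)+\frac{a_0}3\vartheta^4,\qquad \rho e=\frac32\vartheta^{5/2}P(Z)+a_0\vartheta^4,\qquad s=S(Z)+\frac{4a_0}{3}\frac{\vartheta^3}\rho .
$$

We assume $P\in C^1[0,\infty)\cap C^\infty(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and

$$
0<\tfrac53P-ZP'\le CZ\quad(Z>0),\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad S'=-\frac32\,\frac{\frac53P-ZP'}{Z^2}.
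$$

Then $\partial_\rho p$, $\partial_\vartheta p$ and $\partial_\vartheta s$ are positive, and $\partial_\rho s=-\rho^{-2}\partial_\vartheta p$. The stress is

$$
\mathbb S(\vartheta,\nabla u)=\mu(\vartheta)\mathbb D^0u+\mu_b(\vartheta)\operatorname{div}u\,\mathrm{Id},\qquad \mathbb D^0u=\nabla u+{}^t\nabla u-\tfrac23\operatorname{div}u\,\mathrm{Id}.
$$

The coefficients are $C^1$ on $[0,\infty)$, with $\mu\simeq1+\vartheta$, $|\mu'|\le C$, $0\le\mu_b\le C(1+\vartheta)$ and $\kappa\simeq1+\vartheta^3$.

Fix a constant $\bar\vartheta>0$ and a smooth solution $\bar\rho>0$ of the static problem $\nabla p(\bar\rho,\bar\vartheta)=\bar\rho\nabla G$. Put $\bar p=p(\bar\rho,\bar\vartheta)$ and $\bar s=s(\bar\rho,\bar\vartheta)$. Evaluating at $(\bar\rho,\bar\vartheta)$, define

$$
a=\frac{\partial_\rho p}{\bar\rho},\qquad b=\partial_\vartheta p,\qquad c=\bar\rho\,\partial_\vartheta s .
$$

These are smooth positive functions of $\bar\rho$, and

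$$
\nabla G=a\nabla\bar\rho,\qquad \nabla\bar s=-\frac b{\bar\rho^2}\nabla\bar\rho=-\frac{b}{a\bar\rho^2}\nabla G.\tag{2.1}
$$

We also set $\bar\mu=\mu(\bar\vartheta)$ and $\bar k=\kappa(\bar\vartheta)/\bar\vartheta$.

### 2.2. Weak solutions

**Definition 2.1.** A triple $(\rho,u,\vartheta)$ is a *weak solution* of (1.1) on $[0,T)$ if the following hold.

(i) We have $0\le\rho\in L^\infty_T(L^{5/3})$, $0<\vartheta\in L^\infty_T(L^4)$, $\sqrt\rho\,u\in L^\infty_T(L^2)$, $u\in L^2_T(H^1_{bc})$ and $\vartheta,\log\vartheta\in L^2_T(H^1)$.

(ii) The first three equations, with their initial data, hold against test functions in $C_c^\infty([0,T)\times\overline\Omega)$. In the momentum equation the test functions take values in $H^1_{bc}$.

(iii) The entropy production $\sigma$ is a measure on $[0,T)\times\overline\Omega$ such that
$$
\sigma\ge\frac{\varepsilon^2}{\vartheta}\,\mathbb S:\nabla u+\frac{\kappa}{\vartheta^2}|\nabla\vartheta|^2 .
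$$

(iv) The total energy equals its initial value for almost every $t$.

Global weak solutions are constructed in [18, Theorem 3.1]. The Coriolis force adds a term of lower order which does no work; see also [9]. We shall use only Definition 2.1.

### 2.3. The singular perturbation problem

We consider ill-prepared data

$$
\rho_{0,\varepsilon}=\bar\rho+\varepsilon r_{0,\varepsilon},\qquad u_{0,\varepsilon},\qquad \vartheta_{0,\varepsilon}=\bar\vartheta+\varepsilon\theta_{0,\varepsilon}.\tag{2.2}
$$

The families $r_{0,\varepsilon}$ and $\theta_{0,\varepsilon}$ are bounded in $L^\infty$, and $(r_{0,\varepsilon},u_{0,\varepsilon},\theta_{0,\varepsilon})\rightharpoonup U_0$ in $L^2$. No compatibility condition is imposed.

Let $H=L^2(\Omega;\mathbb R^5)$. For $U=(r,u,\theta)\in H$, define

$$
\phi[U]=ar+\frac b{\bar\rho}\theta,\qquad \Sigma[U]=c\theta-\frac b{\bar\rho}r .
$$

These are the linearized pressure divided by $\bar\rho$, and the linearized specific entropy multiplied by $\bar\rho$. For $\Phi=(\tau,\psi,\chi)\in H$, the energy scalar product is

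$$
\langle U,\Phi\rangle=\int_\Omega\big(ar\tau+\bar\rho\,u\cdot\psi+c\theta\chi\big)=\int_\Omega\big(r\,\phi[\Phi]+\bar\rho\,u\cdot\psi+\Sigma[U]\chi\big).\tag{2.3}
$$

Let $\mathcal V$ be the set of $U\in H$ with $u\in H^1_{bc}$ and $\theta\in H^1$. We call $U\in H$ *balanced* if $\phi[U]\in H^1$ and

$$
\operatorname{div}u=0,\qquad u\cdot n|_{\partial\Omega}=0,\qquad u\cdot\nabla G=0,\qquad \omega\times u+\nabla\phi[U]=\theta\nabla\bar s.\tag{2.4}
$$

Let $\mathcal K$ be the space of smooth balanced states in $\mathcal V$. For smooth $\Phi$, put

$$
Q_\Phi(U)=\int_\Omega\big(\bar\rho\,u\otimes u:\nabla\psi+\Sigma[U]\,u\cdot\nabla\chi\big),\qquad
\mathcal D_\Phi(u,\theta)=\int_\Omega\big(\mathbb S(\bar\vartheta,\nabla u):\nabla\psi+\bar k\nabla\theta\cdot\nabla\chi\big).
$$

The nature of the limit depends on whether the function $F=\omega\cdot\nabla G$ varies along the level surfaces of $G$. Let $\Gamma_0=\{x\in\partial\Omega:\ n\times\nabla G=0\}$ be the horizontal part of the boundary. We assume one of the following.

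- **(G1)** $\nabla F\times\nabla G\ne0$ almost everywhere in $\Omega$.
- **(G2)** $\nabla F\times\nabla G\equiv0$, and $\nabla G\neq0$ on $\overline\Omega$. In the slip case, the boundary of $\Gamma_0$ relative to $\partial\Omega$ has finite length, that is, finite $\mathcal H^1$ measure.

**Remark 2.2.** If $\partial\Omega$ and $G$ are real-analytic and $\nabla G\ne0$ on $\overline\Omega$, then (G1) or (G2) holds for every $\omega$. Condition (G1) holds for a central gravity field and $\omega\neq0$, in any smooth container. Condition (G2) covers uniform gravity with any tilt of the axis, the potential $-gx^3+f^2|x^h|^2/8$ with $\omega=fe^3$, and the case $\omega=0$. It allows flat floors as well as topography.

**Theorem 2.3.** *Assume (G1) or (G2). Let $(\rho_\varepsilon,u_\varepsilon,\vartheta_\varepsilon)$ be weak solutions of (1.1) on $[0,T)$ with data (2.2). Set $r_\varepsilon=(\rho_\varepsilon-\bar\rho)/\varepsilon$ and $\theta_\varepsilon=(\vartheta_\varepsilon-\bar\vartheta)/\varepsilon$. Then every sequence $\varepsilon\to0$ has a subsequence along which*

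(a) *$r_\varepsilon\overset*\rightharpoonup r$ in $L^\infty_T(L^{5/3})$;*

(b) *$u_\varepsilon\rightharpoonup u$ and $\theta_\varepsilon\rightharpoonup\theta$ in $L^2_T(H^1)$.*

*The limit $U=(r,u,\theta)$ belongs to $L^\infty_T(H)$ and is a balanced element of $\mathcal V$ for almost every $t$. For every $\Phi\in\mathcal K$ and almost every $t$,*

$$
\langle U(t),\Phi\rangle+\int_0^t\mathcal D_\Phi(u,\theta)\,dt'=\langle U_0,\Phi\rangle+\int_0^tQ_\Phi(U)\,dt'.\tag{2.5}
$$

*Under (G1) one has $Q_\Phi(U)=0$, so that the limit equation is linear.*

The waves thus leave no trace in (2.5). In the classical setting this equation takes a familiar form.

**Corollary 2.4.** *Let $G=-gx^3$ with $g>0$, let $\omega=fe^3$, and let $\Omega$ be any domain satisfying (G2).*

(i) *Let $f\ne0$ and $\phi=\phi[U]$. Then $u=(f^{-1}\nabla_h^\perp\phi,0)$, $\theta=\partial_3\phi/\partial_3\bar s$ and $gr=-\partial_3(\bar\rho\phi)$. The potential vorticity*

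$$
q=\frac1f\Delta_h\phi+\frac f{\bar\rho}\,\partial_3\Big(\frac{\bar\rho}{N^2}\partial_3\phi\Big),\qquad N^2=\frac{\bar\rho\,(\partial_3\bar s)^2}{c+b^2/(a\bar\rho^2)},
$$

*solves, in the sense of distributions, the quasi-geostrophic equation*

$$
\bar\rho\big(\partial_tq+\operatorname{div}_h(q\,u^h)\big)=\bar\mu\,\Delta\operatorname{curl}_hu^h+f\bar k\,\partial_3\Big(\frac{\Delta\theta}{\partial_3\bar s}\Big).\tag{2.6}
$$

(ii) *Let $f=0$. Then $u^3=0$, $\operatorname{div}_hu^h=0$, and $u^h$ is a weak solution of Majda's layered model*

$$
\bar\rho\,(\partial_tu^h+u^h\cdot\nabla_hu^h)+\nabla_h\Pi=\bar\mu\Delta u^h .
$$

**Remark 2.5.** The initial and boundary conditions for (2.6) are contained in (2.5). In the slip case, Proposition A.2 shows that $\mathcal K$ separates the balanced states of $\mathcal V$, provided $G|_{\partial\Omega}$ has finitely many critical values. Then (2.5) governs the whole of $U$.

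For a spherical shell with central gravity and $\omega\ne0$, the field $\nabla F\times\nabla G$ is azimuthal. The proof of Lemma 4.6 then shows that the limit flow is zonal.

Finally, consider the barotropic system. It consists of the first two equations of (1.1), with $p=\rho^\gamma$ and constant viscosities $\mu>0$, $\mu_b\ge0$. Its weak solutions are required to satisfy the energy inequality.

**Theorem 2.6.** *Let $\gamma>3/2$, $\Omega=\mathbb T^2\times(0,1)$, $G=-gx^3$ and $\omega=fe^3\ne0$, with slip conditions. Let $\bar\rho(x^3)$ be a static density, positive on $[0,1]$, and put $a=p'(\bar\rho)/\bar\rho$. Take $\rho_{0,\varepsilon},u_{0,\varepsilon}$ as in (2.2), with weak limit $(r_0,u_0)$.*

*Then the whole family converges:*

$$
u_\varepsilon\rightharpoonup(f^{-1}\nabla_h^\perp\phi,0)\ \text{ in }L^2_T(H^1),\qquad r_\varepsilon\overset*\rightharpoonup\phi/a\ \text{ in }L^\infty_T(L^{\min(\gamma,2)}).
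$$

*Here $\phi(t,x^h)$ is the unique solution in $L^\infty_T(H^1)\cap L^2_T(H^2)$ of*

$$
\partial_t\big(m_0\Delta_h\phi-f^2m_1\phi\big)+\frac{m_0}f\nabla_h^\perp\phi\cdot\nabla_h\Delta_h\phi=\mu\Delta_h^2\phi,\qquad m_0=\int_0^1\bar\rho\,dx^3,\quad m_1=\int_0^1\frac{dx^3}a,
$$

*such that $m_0\Delta_h\phi-f^2m_1\phi=f\int_0^1(\bar\rho\operatorname{curl}_hu_0^h-fr_0)\,dx^3$ at $t=0$.*

## 3. A priori estimates

The arguments of this section adapt those of [18, Chapter 5] to a non-constant profile $\bar\rho$.

### 3.1. Energy estimates

The *essential set* is the set of points $(t,x)$ where

$$
\tfrac12\min\bar\rho\le\rho_\varepsilon\le2\max\bar\rho,\qquad \tfrac12\bar\vartheta\le\vartheta_\varepsilon\le2\bar\vartheta .
$$

Its complement is the *residual set*. We denote their indicator functions by $1_{\rm ess}$ and $1_{\rm res}$, and define

$$
U_\varepsilon=1_{\rm ess}\,(r_\varepsilon,u_\varepsilon,\theta_\varepsilon).
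$$

**Proposition 3.1.** *The families $U_\varepsilon$ and $\sqrt{\rho_\varepsilon}\,u_\varepsilon$ are bounded in $L^\infty_T(L^2)$. The families $u_\varepsilon$, $\theta_\varepsilon$ and $\varepsilon^{-1}\log(\vartheta_\varepsilon/\bar\vartheta)$ are bounded in $L^2_T(H^1)$. Moreover,*

$$
\operatorname*{ess\,sup}_t\int_\Omega1_{\rm res}\big(1+\rho_\varepsilon^{5/3}+\vartheta_\varepsilon^4+\rho_\varepsilon|s(\rho_\varepsilon,\vartheta_\varepsilon)|\big)\le C\varepsilon^2,\tag{3.1}
$$

$$
\sigma_\varepsilon\big([0,T)\times\overline\Omega\big)\le C\varepsilon^2,\qquad \int_0^T\!\!\int_\Omega\frac{\kappa(\vartheta_\varepsilon)}{\vartheta_\varepsilon^2}|\nabla\theta_\varepsilon|^2\le C.\tag{3.2}
$$

*Proof.* Let $\mathcal H=\rho(e-\bar\vartheta s)$ and

$$
\mathcal E=\mathcal H(\rho,\vartheta)-(\rho-\bar\rho)\,\partial_\rho\mathcal H(\bar\rho,\bar\vartheta)-\mathcal H(\bar\rho,\bar\vartheta).
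$$

By [18, Lemma 5.1], uniformly for $\bar\rho$ in a compact subset of $(0,\infty)$,

$$
C\mathcal E\ge1_{\rm ess}\big(|\rho-\bar\rho|^2+|\vartheta-\bar\vartheta|^2\big)+1_{\rm res}\big(1+\rho e+\rho|s|\big).
$$

Also $C\rho e\ge\rho^{5/3}+\vartheta^4$.

We have $\partial^2_\rho\mathcal H(\bar\rho,\bar\vartheta)=a$, so (2.1) shows that $\partial_\rho\mathcal H(\bar\rho,\bar\vartheta)-G$ is constant. The balances of mass, energy and entropy therefore give, for almost every $t$,

$$
\int_\Omega\Big(\frac12\rho_\varepsilon|u_\varepsilon|^2+\frac{\mathcal E}{\varepsilon^2}\Big)(t)+\frac{\bar\vartheta}{\varepsilon^2}\,\sigma_\varepsilon\big([0,t]\times\overline\Omega\big)=\int_\Omega\Big(\frac12\rho_\varepsilon|u_\varepsilon|^2+\frac{\mathcal E}{\varepsilon^2}\Big)(0)\le C .
$$

This proves the bounds in $L^\infty_T(L^2)$, together with (3.1) and (3.2).

Since $\mu/\vartheta$ and $\kappa/\vartheta^2$ are bounded below, and so is $\kappa$, the quantities $\mathbb D^0u_\varepsilon$, $\nabla\theta_\varepsilon$ and $\varepsilon^{-1}\nabla\log\vartheta_\varepsilon$ are bounded in $L^2_T(L^2)$.

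For the velocity we use the Korn–Poincaré inequality [18, Theorem 10.17]:

$$
\|v\|_{H^1}\le C\Big(\|\mathbb D^0v\|_{L^2}+\int_\Omega\rho|v|\Big).
$$

Its constant depends only on a positive lower bound for $\int\rho$ and an upper bound for $\|\rho\|_{L^{3/2}}$.

For the temperature we use $\|v\|_{H^1}\le C(\|\nabla v\|_{L^2}+\|1_{\rm ess}v\|_{L^2})$. This holds because the essential set occupies at least half of $\Omega$. ∎

By (3.1) and Sobolev embedding,

$$
1_{\rm res}\,r_\varepsilon\to0\ \text{ in }L^\infty_T(L^{5/3}),\qquad 1_{\rm res}\,(u_\varepsilon,\theta_\varepsilon)\to0\ \text{ in }L^2_T(L^2).\tag{3.3}
$$

We extract a subsequence such that $U_\varepsilon\overset*\rightharpoonup U$ in $L^\infty_T(H)$. Then (a) and (b) of Theorem 2.3 hold, and $U(t)\in\mathcal V$ for almost every $t$.

### 3.2. Additional bounds

Set

$$
V_\varepsilon=\rho_\varepsilon u_\varepsilon,\qquad \pi_\varepsilon=\frac{p(\rho_\varepsilon,\vartheta_\varepsilon)-\bar p}\varepsilon,\qquad \Sigma_\varepsilon=\rho_\varepsilon\frac{s(\rho_\varepsilon,\vartheta_\varepsilon)-\bar s}\varepsilon .
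$$

**Lemma 3.2.** (i) *The following quantities are $O(\varepsilon)$ in $L^\infty_T(L^1)$:*

$$
1_{\rm res}r_\varepsilon,\qquad V_\varepsilon-\bar\rho\,1_{\rm ess}u_\varepsilon,\qquad \pi_\varepsilon-\bar\rho\,\phi[U_\varepsilon],\qquad \Sigma_\varepsilon-\Sigma[U_\varepsilon].
$$

(ii) *The following quantities tend to zero in $L^1_T(L^1)$:*

$$
(\rho_\varepsilon-\bar\rho1_{\rm ess})\,u_\varepsilon\otimes u_\varepsilon,\qquad(\Sigma_\varepsilon-\Sigma[U_\varepsilon])\,u_\varepsilon,
$$

$$
\mathbb S(\vartheta_\varepsilon,\nabla u_\varepsilon)-\mathbb S(\bar\vartheta,\nabla u_\varepsilon),\qquad\Big(\frac{\kappa(\vartheta_\varepsilon)}{\vartheta_\varepsilon}-\bar k\Big)\nabla\theta_\varepsilon .
$$

*Proof.* (i) On the essential set, Taylor's formula bounds each quantity by $C\varepsilon|U_\varepsilon|^2$. On the residual set, use (3.1), the bound $p\le C(1+\rho^{5/3}+\vartheta^4)$, and

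$$
\int1_{\rm res}\rho_\varepsilon|u_\varepsilon|\le\Big(\int1_{\rm res}\rho_\varepsilon\Big)^{1/2}\|\sqrt{\rho_\varepsilon}u_\varepsilon\|_{L^2}.
$$

(ii) The factor $\rho_\varepsilon-\bar\rho1_{\rm ess}$ tends to zero in $L^\infty_T(L^{3/2})$, and $u_\varepsilon$ is bounded in $L^2_T(L^6)$. This settles the first quantity.

For the second, on the essential set we have

$$
|\Sigma_\varepsilon-\Sigma[U_\varepsilon]|\le C\min\big(|U_\varepsilon|,\varepsilon|U_\varepsilon|^2\big)\le C\varepsilon^{2/3}|U_\varepsilon|^{5/3},
$$

which is $O(\varepsilon^{2/3})$ in $L^\infty_T(L^{6/5})$. On the residual set, the bound $|S'(Z)|\le C/Z$ gives

$$
|\Sigma_\varepsilon|\le\frac C\varepsilon\big(1+\rho_\varepsilon^{4/3}+\vartheta_\varepsilon^3\big)+C\rho_\varepsilon\frac{|\log(\vartheta_\varepsilon/\bar\vartheta)|}\varepsilon .
$$

By (3.1), the first term is $O(\varepsilon^{2/3})$ in $L^\infty_T(L^{6/5})$. The second is the product of a factor tending to zero in $L^\infty_T(L^{3/2})$ and a factor bounded in $L^2_T(L^6)$. Multiplying by $u_\varepsilon$ gives the claim.

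The viscosities differ from their values at $\bar\vartheta$ by $O(\varepsilon)$ in $L^\infty_T(L^2)$, which settles the third quantity. The same argument handles the essential part of the fourth, and the term $1_{\rm res}\bar k\nabla\theta_\varepsilon$. Finally, by (3.1) and (3.2),

$$
\iint1_{\rm res}\frac{\kappa}{\vartheta_\varepsilon}|\nabla\theta_\varepsilon|\le\Big(\iint1_{\rm res}\kappa\Big)^{1/2}\Big(\iint\frac\kappa{\vartheta_\varepsilon^2}|\nabla\theta_\varepsilon|^2\Big)^{1/2}\le C\varepsilon .\qquad∎
$$

## 4. The singular perturbation problem

### 4.1. Study of the singular perturbation operator

Define

$$
\mathcal AU=\Big(\operatorname{div}(\bar\rho u),\ \ \omega\times u+\nabla\phi[U]-\theta\nabla\bar s,\ \ \frac bc\operatorname{div}u\Big).
$$

Its domain $D(\mathcal A)$ consists of the $U\in H$ with $\phi[U]\in H^1$, $\operatorname{div}u\in L^2$ and $u\cdot n=0$ on $\partial\Omega$. By (2.1), $\ker\mathcal A$ is the space of balanced states, and

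$$
\Sigma[\mathcal AU]=\bar\rho\,u\cdot\nabla\bar s,\tag{4.1}
$$

$$
\langle U,\mathcal A\Phi\rangle=\int_\Omega\Big(\bar\rho u\cdot\big(\omega\times\psi+\nabla\phi[\Phi]-\chi\nabla\bar s\big)+\bar\rho\,\phi[U]\operatorname{div}\psi+r\,\psi\cdot\nabla G\Big).\tag{4.2}
$$

Let $\mathcal C$ be the space of smooth $\Phi$ whose velocity $\psi$ has compact support in $\Omega$. The next lemma is proved in Appendix A.1.

**Lemma 4.1.** *The operator $\mathcal A$ is skew-adjoint on $H$, and $\mathcal C$ is a core for it.*

We now write (1.1) as a wave system.

**Proposition 4.2.** *For each smooth $\Phi\in\mathcal V$ there is an absolutely continuous function $X^\Phi_\varepsilon$ on $[0,T]$ such that $X_\varepsilon^\Phi(0)\to\langle U_0,\Phi\rangle$ and*

$$
X^\Phi_\varepsilon=\langle U_\varepsilon,\Phi\rangle+O(\varepsilon)\ \text{ in }L^\infty(0,T),\qquad
\varepsilon\frac d{dt}X^\Phi_\varepsilon=\langle U_\varepsilon,\mathcal A\Phi\rangle+O(\varepsilon)\ \text{ in }L^1(0,T).\tag{4.3}
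$$

*If $\Phi\in\mathcal K$, then*

$$
\frac d{dt}X^\Phi_\varepsilon=Q_\Phi(U_\varepsilon)-\mathcal D_\Phi(u_\varepsilon,\theta_\varepsilon)+o(1)\quad\text{in }L^1(0,T).\tag{4.4}
$$

*Proof.* For almost every $t$, set

$$
X_\varepsilon^\Phi(t)=\int_\Omega\big(r_\varepsilon\phi[\Phi]+V_\varepsilon\cdot\psi+\Sigma_\varepsilon\chi\big)(t)-\frac1\varepsilon\int_{[0,t]\times\overline\Omega}\chi\,d\sigma_\varepsilon .
$$

Test the mass equation against $(\phi[\Phi]-\bar s\chi)/\varepsilon$, the momentum equation against $\psi$, and the entropy equation against $\chi/\varepsilon$. Adding the results and using $\nabla\bar p=\bar\rho\nabla G$, we find

$$
\begin{aligned}
\frac d{dt}X_\varepsilon^\Phi={}&\frac1\varepsilon\int_\Omega\Big(V_\varepsilon\cdot\big(\omega\times\psi+\nabla\phi[\Phi]-\chi\nabla\bar s\big)+\pi_\varepsilon\operatorname{div}\psi+r_\varepsilon\,\psi\cdot\nabla G\Big)\\
&+\int_\Omega\big(\rho_\varepsilon u_\varepsilon\otimes u_\varepsilon-\mathbb S\big):\nabla\psi+\int_\Omega\Big(\Sigma_\varepsilon u_\varepsilon-\frac{\kappa}{\vartheta_\varepsilon}\nabla\theta_\varepsilon\Big)\cdot\nabla\chi .
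\end{aligned}
$$

The initial value is $\int(r_\varepsilon\phi[\Phi]+V_\varepsilon\cdot\psi+\Sigma_\varepsilon\chi)$ evaluated on the data, and it converges to $\langle U_0,\Phi\rangle$. If $\Phi\in\mathcal K$, the first integral vanishes identically by (2.4). All the assertions now follow from (2.3), (3.2), (4.2) and Lemma 3.2. ∎

**Proposition 4.3.** *The state $U(t)$ is balanced for almost every $t$. For each $\Phi\in\mathcal K$,*

$$
\langle U_\varepsilon-U,\Phi\rangle\to0\quad\text{in }L^\infty(0,T).\tag{4.5}
$$

*Proof.* Passing to the limit in (4.3) in the sense of distributions gives $\langle U,\mathcal A\Phi\rangle=0$ for $\Phi\in\mathcal C$. Hence $\mathcal AU=0$ by Lemma 4.1.

The first two terms on the right of (4.4) are bounded in $L^2(0,T)$. By Ascoli's theorem, $X^\Phi_\varepsilon$ is relatively compact in $C([0,T])$ as $\varepsilon\to0$. Its weak limit is $\langle U,\Phi\rangle$, which proves (4.5). ∎

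### 4.2. Passing to the limit in the weak formulation

Fix $t_*\in(0,T]$ and $\Phi\in\mathcal K$, and put $\widetilde U_\varepsilon=U_\varepsilon-U$. The remaining task is to show that $\int_0^{t_*}Q_\Phi(\widetilde U_\varepsilon)\,dt\to0$.

We complexify $H$, with scalar product linear in its first argument. For complex $W=(r,w,\theta)$ we set

$$
Q_\Phi(W)=\operatorname{Re}\int_\Omega w^*\cdot\mathcal BW,\qquad \mathcal BW=\bar\rho\,(w\cdot\nabla)\psi+\Sigma[W]\nabla\chi .
$$

Thus $Q_\Phi(W)=Q_\Phi(\operatorname{Re}W)+Q_\Phi(\operatorname{Im}W)$.

#### 4.2.1. Description of the oscillations

**Proposition 4.4.** *Every subsequence has a further subsequence for which there is an at most countable family $W_k\in D(\mathcal A)$ with the following properties:*

(i) *$\mathcal AW_k=i\lambda_kW_k$ with $\lambda_k\in\mathbb R$, and $\sum_k\|W_k\|^2<\infty$;*

(ii) *the real and imaginary parts of $W_k$ belong to $\mathcal V$ and are orthogonal to $\mathcal K$;*

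(iii) *$\displaystyle\lim_{\varepsilon\to0}\int_0^{t_*}Q_\Phi(\widetilde U_\varepsilon)\,dt=\sum_kQ_\Phi(W_k)$.*

*Proof.* After extraction, there is a bounded operator $R\ge0$ such that, for all $\Psi\in H$,

$$
\int_0^{t_*}\langle\Psi,\widetilde U_\varepsilon\rangle\,\widetilde U_\varepsilon\,dt\rightharpoonup R\Psi\quad\text{in }H.\tag{4.6}
$$

By Fatou's lemma, $\operatorname{tr}R\le\liminf\int_0^{t_*}\|\widetilde U_\varepsilon\|^2dt<\infty$. In particular $R$ is compact.

Let $\Psi,\Psi'\in\mathcal C$ be real. By (4.3), in $L^1(0,T)$,

$$
\langle U_\varepsilon,\mathcal A\Psi\rangle\langle U_\varepsilon,\Psi'\rangle+\langle U_\varepsilon,\Psi\rangle\langle U_\varepsilon,\mathcal A\Psi'\rangle=\varepsilon\frac d{dt}\big(X^\Psi_\varepsilon X_\varepsilon^{\Psi'}\big)+O(\varepsilon).
$$

This is the compensated compactness identity. Integrate it over $(0,t_*)$ and let $\varepsilon\to0$. Since $\widetilde U_\varepsilon\overset*\rightharpoonup0$ and $\mathcal AU=0$, we obtain

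$$
\langle R\mathcal A\Psi,\Psi'\rangle+\langle R\Psi,\mathcal A\Psi'\rangle=0 .
$$

By Lemma 4.1 this extends to $\Psi,\Psi'\in D(\mathcal A)$. So $R$ preserves $D(\mathcal A)$ and commutes with $\mathcal A$, hence with $(1+\mathcal A)^{-1}$.

Let $E$ be an eigenspace of $R$ for a positive eigenvalue. It has finite dimension, and $(1+\mathcal A)^{-1}$ maps it injectively into itself, hence onto itself. Thus $E\subset D(\mathcal A)$ and $\mathcal AE\subset E$. Diagonalizing $\mathcal A$ on each such $E$ gives

$$
R=\sum_k\langle\,\cdot\,,W_k\rangle W_k ,
$$

where the $W_k$ lie in the range of $R$ and satisfy (i).

By (3.3), we may replace $1_{\rm ess}(u_\varepsilon,\theta_\varepsilon)$ by $(u_\varepsilon,\theta_\varepsilon)$ in the last factor of (4.6). The velocity and temperature components of the integral are then bounded in $H^1_{bc}$ and $H^1$. Hence the range of $R$ lies in the complexification of $\mathcal V$. By (4.5), $R$ vanishes on $\mathcal K$, so its range is orthogonal to $\mathcal K$. This proves (ii).

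Let $P_j$ be finite-rank orthogonal projections on $L^2(\Omega;\mathbb R^3)$ converging strongly to the identity. By Rellich's theorem, $\|(1-P_j)v\|_{L^2}\le\delta_j\|v\|_{H^1}$ with $\delta_j\to0$. The velocity $\widetilde u_\varepsilon$ of $\widetilde U_\varepsilon$ therefore satisfies

$$
\limsup_{\varepsilon\to0}\|(1-P_j)\widetilde u_\varepsilon\|_{L^2_T(L^2)}\le C\delta_j .
$$

The form $\int P_j\widetilde u_\varepsilon\cdot\mathcal B\widetilde U_\varepsilon$ is a finite sum of products of two continuous linear functionals of $\widetilde U_\varepsilon$. By (4.6), its time integral converges to $\sum_k\operatorname{Re}\int P_jw_k^*\cdot\mathcal BW_k$. Since $\mathcal B:H\to L^2$ is bounded, letting $j\to\infty$ proves (iii). ∎

#### 4.2.2. Modes of non-zero frequency

Let $D=\psi\cdot\nabla$. By (2.4), $D$ annihilates $\bar\rho$, and hence $a,b,c$ and $\bar s$. Moreover $\int_\Omega Dh=0$ for every $h\in W^{1,1}$.

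Let $\beta(X,Y)=(\omega\times X)\cdot Y$, an antisymmetric bilinear form. Differentiating the relation $\omega\times\psi=\chi\nabla\bar s-\nabla\phi[\Phi]$ and antisymmetrizing, we get for all $X,Y\in\mathbb C^3$

$$
\beta\big((X\cdot\nabla)\psi,Y\big)+\beta\big(X,(Y\cdot\nabla)\psi\big)=(X\cdot\nabla\chi)(Y\cdot\nabla\bar s)-(Y\cdot\nabla\chi)(X\cdot\nabla\bar s).\tag{4.7}
$$

For $w\in H^1$ we introduce the Lie bracket

$$
z=Dw-(w\cdot\nabla)\psi\in L^2 .
$$

For smooth $h$ it satisfies

$$
z\cdot\nabla h=D(w\cdot\nabla h)-w\cdot\nabla Dh.\tag{4.8}
$$

**Lemma 4.5.** *Let $W=(r,w,\theta)\in D(\mathcal A)$ with $w,\theta\in H^1$. If $\mathcal AW=i\lambda W$ and $\lambda\ne0$, then $Q_\Phi(W)=0$.*

*Proof.* Write $\phi=\phi[W]$ and $\Sigma=\Sigma[W]$. Since $\phi$ and $\theta$ belong to $H^1$, so do $r$ and $\Sigma$. The eigenvalue equation and (4.1) give

$$
i\lambda r=\operatorname{div}(\bar\rho w),\qquad i\lambda\Sigma=\bar\rho\,w\cdot\nabla\bar s,\qquad i\lambda w=\omega\times w+\nabla\phi-\theta\nabla\bar s.\tag{4.9}
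$$

Use (4.8), the condition $w\cdot n=0$ and the first equation of (4.9). For smooth $h$,

$$
\int\bar\rho\,z\cdot\nabla h=-\int\bar\rho\,w\cdot\nabla Dh=i\lambda\int r\,Dh=-i\lambda\int h\,Dr .
$$

The equality of the first and last terms extends to $h\in H^1$. Taking $h=\bar s$ in (4.8) also gives $\bar\rho\,z\cdot\nabla\bar s=i\lambda D\Sigma$.

Multiply the last equation of (4.9) by $\bar\rho z^*$ and integrate. The two relations just obtained yield

$$
i\lambda\int\bar\rho\,w\cdot z^*=\int\bar\rho\,\beta(w,z^*)+i\lambda\int\big(\phi\,Dr^*+\theta\,D\Sigma^*\big).\tag{4.10}
$$

We take the imaginary part of each term.

In the last integral the mixed products cancel, leaving $ar\,Dr^*+c\theta\,D\theta^*$. Its real part is $\frac12D(a|r|^2+c|\theta|^2)$, which has zero integral. So this term does not contribute.

On the left, $\operatorname{Re}\int\bar\rho\,w\cdot Dw^*=0$. The imaginary part of the left side is therefore

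$$
-\lambda\operatorname{Re}\int\bar\rho\,w^*\cdot(w\cdot\nabla)\psi .
$$

For the Coriolis term, (4.7) gives

$$
\begin{aligned}
2i\operatorname{Im}\beta(w,z^*)&=\beta(z,w^*)+\beta(w,z^*)\\
&=D\big(\beta(w,w^*)\big)+2i\operatorname{Im}\big[(w^*\cdot\nabla\chi)(w\cdot\nabla\bar s)\big].
\end{aligned}
$$

By the second equation of (4.9),

$$
\operatorname{Im}\int\bar\rho\,\beta(w,z^*)=\lambda\operatorname{Re}\int\Sigma\,w^*\cdot\nabla\chi .
$$

The imaginary part of (4.10) thus reads $\lambda\,Q_\Phi(W)=0$. The Reynolds stress of the mode has cancelled its entropy flux. ∎

#### 4.2.3. Modes of zero frequency

Proposition 4.4 does not exclude modes with $\lambda_k=0$, because we do not know in general that smooth balanced states are dense among rough ones. The next lemma makes such a density statement unnecessary.

**Lemma 4.6.** *Let $W=(r,w,\theta)\in\mathcal V$ be real and balanced. Then there is a balanced state $Y$, belonging to the closure of $\mathcal K$ in $H$, such that*

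$$
Q_\Phi(W)=-\langle W,Y\rangle,\qquad \phi[Y]=D\phi[W].
$$

*Under (G1), $Y=0$.*

*Proof.* Write $\phi=\phi[W]$. By (2.4), $\phi\in H^2$, and so $r\in H^1$. Let $Y\in H$ be the state with velocity $z$, temperature $\theta_Y=D\theta-w\cdot\nabla\chi$, and $\phi[Y]=D\phi$. By (2.3),

$$
\begin{aligned}
\langle W,Y\rangle&=\int\big(rD\phi+\bar\rho\,w\cdot Dw+\Sigma[W]D\theta\big)-Q_\Phi(W)\\
&=\frac12\int D\big(ar^2+\bar\rho|w|^2+c\theta^2\big)-Q_\Phi(W)=-Q_\Phi(W).
\end{aligned}
$$

For a vector field $A$, define $\mathcal LA$ by $\mathcal LA\cdot X=DA\cdot X+A\cdot(X\cdot\nabla)\psi$. Then $\mathcal L\nabla\phi=\nabla D\phi$ and $\mathcal L(\theta\nabla\bar s)=(D\theta)\nabla\bar s$. Since $w\cdot\nabla\bar s=0$, identity (4.7) gives

$$
\mathcal L(\omega\times w)=\omega\times z+(w\cdot\nabla\chi)\nabla\bar s .
$$

Applying $\mathcal L$ to the last relation of (2.4) for $W$, we obtain

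$$
\omega\times z+\nabla\phi[Y]=\theta_Y\nabla\bar s.\tag{4.11}
$$

Both $w$ and $\psi$ are divergence-free, and $\psi\cdot\nabla\bar s=0$. Hence

$$
z=\operatorname{curl}(w\times\psi),\qquad \phi[Y]=-\omega\cdot(w\times\psi).\tag{4.12}
$$

*Case (G1).* The curl of the last relation of (2.4) is $-(\omega\cdot\nabla)w=\nabla\theta\times\nabla\bar s$. Take the scalar product with $\nabla G$ and use $w\cdot\nabla G=0$. This gives $w\cdot\nabla F=0$.

So $w$ is parallel to $\nabla F\times\nabla G$ almost everywhere, and the same is true of $\psi$. Thus $w\times\psi=0$. By (4.12) and (4.11), $Y=0$.

*Case (G2).* Both $w$ and $\psi$ are orthogonal to $\nabla G$, so $w\times\psi=m\nabla G$ with $m\in H^1$. Write $\nabla F=F_1\nabla G$ and $\nabla\bar s=s_1\nabla G$. The functions $F_1$ and $s_1$ are smooth, and $s_1$ does not vanish. By (4.11) and (4.12),

$$
z=\nabla m\times\nabla G,\qquad \phi[Y]=-Fm,\qquad \theta_Y=-\frac{\omega\cdot\nabla m+F_1m}{s_1}.
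$$

These formulas define a continuous linear map $m\mapsto Y(m)$ from $H^1$ to $H$. For every smooth $m$, the state $Y(m)$ satisfies the interior conditions in (2.4).

In the no-slip case, $m\in H^1_0$. Since $Y(m')\in\mathcal K$ for $m'\in C_c^\infty(\Omega)$, we conclude by density.

In the slip case, $w\times\psi$ is normal to $\partial\Omega$. Hence the trace of $m$ vanishes on $\partial\Omega\setminus\Gamma_0$. By Lemma A.1, $m$ is an $H^1$ limit of smooth functions $m'$ vanishing on $\partial\Omega\setminus\Gamma_0$. For these,

$$
(\nabla m'\times\nabla G)\cdot n=\nabla m'\cdot(\nabla G\times n)=0\quad\text{on all of }\partial\Omega .
$$

So $Y(m')\in\mathcal K$, and $Y$ belongs to the closure of $\mathcal K$. In particular $Y$ is balanced. ∎

#### 4.2.4. The limit equation

Consider the modes of Proposition 4.4. If $\lambda_k\neq0$, then $Q_\Phi(W_k)=0$ by Lemma 4.5. If $\lambda_k=0$, the real and imaginary parts of $W_k$ are balanced, lie in $\mathcal V$, and are orthogonal to $\mathcal K$. Then $Q_\Phi(W_k)=0$ by Lemma 4.6.

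The limit in Proposition 4.4(iii) is therefore zero, whatever the further subsequence. Terms linear in $\widetilde U_\varepsilon$ vanish by weak convergence, so

$$
\int_0^{t_*}Q_\Phi(U_\varepsilon)\,dt\longrightarrow\int_0^{t_*}Q_\Phi(U)\,dt .
$$

Integrate (4.4) over $(0,t_*)$ and use (4.3) and (4.5). This gives (2.5). Under (G1), Lemma 4.6 applied to $U(t)$ gives $Q_\Phi(U)=0$. Theorem 2.3 is proved. ∎

### 4.3. Uniform gravity

*Proof of Corollary 2.4.* (i) Here $\partial_3\bar\rho=-g/a$ and $\partial_3\bar s=bg/(a\bar\rho^2)$. The formulas for $u$, $\theta$ and $r$ follow from (2.4) and the definition of $\phi$. They imply

$$
\frac{\Sigma[U]}{\partial_3\bar s}=\frac{\bar\rho}{N^2}\partial_3\phi-\frac{\bar\rho}g\phi .
$$

For $\varphi\in H^1_0$, let $\Phi_\varphi$ be the balanced state with $\phi[\Phi_\varphi]=\varphi$. Integrating by parts in (2.3), we get

$$
\langle U,\Phi_\varphi\rangle=-\frac1f\int\bar\rho\,q\,\varphi.\tag{4.13}
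$$

Take $\varphi\in C_c^\infty(\Omega)$ and $\Phi=\Phi_\varphi$. Lemma 4.6 with $W=U(t)$ gives $\phi[Y]=-u^h\cdot\nabla_h\varphi\in H^1_0$. By (4.13),

$$
Q_\Phi(U)=-\frac1f\int\bar\rho\,q\,u^h\cdot\nabla_h\varphi .
$$

Finally, $f\mathcal D_\Phi(u,\theta)$ is the right side of (2.6) applied to $\varphi$. Inserting these expressions in (2.5) gives (2.6).

(ii) Use $\Phi=(0,\psi,0)$ in (2.5), with $\psi$ horizontal, divergence-free and compactly supported. ∎

*Proof of Theorem 2.6.* Delete the temperature component, and put $b=0$, $\bar s=0$ and $\Sigma=0$.

The energy inequality bounds $U_\varepsilon$ and $\sqrt{\rho_\varepsilon}u_\varepsilon$ in $L^\infty_T(L^2)$, and $u_\varepsilon$ in $L^2_T(H^1)$. It also gives $\int1_{\rm res}(1+\rho_\varepsilon^\gamma)\le C\varepsilon^2$. Since $\gamma>3/2$, the parts of Lemma 3.2 concerning mass and momentum hold with the same proof. So does Lemma 4.1.

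The kernel of $\mathcal A$ is now given by

$$
fe^3\times u+\nabla(ar)=0,\qquad \operatorname{div}(\bar\rho u)=0,\qquad u^3|_{\partial\Omega}=0 .
$$

Hence $ar=\phi(x^h)$ and $u^h=f^{-1}\nabla_h^\perp\phi$. Then $\partial_3(\bar\rho u^3)=0$, so $u^3=0$.

Elements of the kernel thus satisfy (2.4) again. Consequently Propositions 4.2–4.4 and Lemma 4.5 apply. Smooth elements are dense in the kernel, so Proposition 4.4(ii) excludes modes of zero frequency.

We obtain (2.5). After integration in $x^3$, it is the stated equation with its initial condition. Uniqueness follows from the energy estimate for the difference of two solutions and Ladyzhenskaya's inequality, as for the two-dimensional Navier–Stokes equations. The whole family therefore converges. ∎

### 4.4. Final remarks

- Conditions (G1) and (G2) enter only in Lemma 4.6. Modes of non-zero frequency contribute nothing in any smooth geometry.
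- The proof of Proposition 4.4 also gives $\lim\int_0^T\|u_\varepsilon-u\|^2_{L^2}\,dt=\sum_k\|w_k\|_{L^2}^2$ when $t_*=T$. The velocity therefore converges strongly whenever $\mathcal A$ has no eigenvector satisfying Proposition 4.4(ii).
- We do not claim uniqueness for the three-dimensional problem (2.5) in the energy class. This is why Theorem 2.3 involves a subsequence.
- The $H^1$ bounds are used both for compactness and for the regularity of the modes. The argument gives no rate of convergence, and it does not cover vanishing viscosity or conductivity.

## A. Appendix

### A.1. The wave operator

*Proof of Lemma 4.1.* Integration by parts in (4.2), together with (2.1), shows that $\mathcal A$ is skew-symmetric.

In the variables $(\phi[U],u,\theta)$, the domain is $H^1\times H_0(\operatorname{div})\times L^2$. Smooth functions are dense in $H^1$ and in $L^2$, and compactly supported smooth fields are dense in $H_0(\operatorname{div})$. So $\mathcal C$ is dense in $D(\mathcal A)$ for the graph norm.

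Suppose that $|\langle U,\mathcal A\Phi\rangle|\le C\|\Phi\|$ for all $\Phi\in\mathcal C$. Taking $\psi=0$ and $\chi=0$ in (4.2) gives $\bar\rho u\in H_0(\operatorname{div})$. Taking $\Phi=(0,\psi,0)$ gives $\bar\rho\,\phi[U]\in H^1$. Hence $D(\mathcal A^*)\subset D(\mathcal A)$. ∎

### A.2. Two approximation results

**Lemma A.1.** *Suppose that the relative boundary $\Gamma_1$ of $\Gamma_0$ has finite length. Then every $m\in H^1(\Omega)$ whose trace vanishes on $\partial\Omega\setminus\Gamma_0$ is an $H^1$ limit of smooth functions with the same property.*

*Proof.* By truncation, we may assume that $m$ is bounded. A compact set of finite length has zero $H^1$ capacity in dimension three [12, §4.7]. So there are smooth functions $0\le\xi_j\le1$, equal to $1$ near $\Gamma_1$, with $\xi_j\to0$ in $H^1$. Then $(1-\xi_j)m\to m$ in $H^1$, and we may assume that $m$ vanishes near $\Gamma_1$.

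The compact sets $\Gamma_0\cap\operatorname{supp}m$ and $\overline{\partial\Omega\setminus\Gamma_0}$ are now disjoint. Choose a smooth $\xi$ equal to $1$ near the first and to $0$ near the second.

The function $(1-\xi)m$ belongs to $H^1_0$, so it is a limit of functions in $C_c^\infty(\Omega)$. The function $\xi m$ is the limit of $\xi m_j$, where $m_j$ is any smooth approximation of $m$. ∎

**Proposition A.2.** *Consider the slip case. Suppose that $F$ is a non-zero constant and that $G|_{\partial\Omega}$ has finitely many critical values. Then every balanced $U\in\mathcal V$ belongs to the closure of $\mathcal K$ in $H$.*

*Proof.* The relations (2.4) are equivalent to

$$
u=\frac{\nabla G\times\nabla\phi}F,\qquad \theta=\frac{\omega\cdot\nabla\phi}{\omega\cdot\nabla\bar s},\qquad (n\times\nabla G)\cdot\nabla\phi=0\ \text{ on }\partial\Omega,
$$

where $\phi=\phi[U]$. The norm of $U$ in $H$ is equivalent to $\|\phi\|_{H^1}$.

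Since $U\in\mathcal V$, we have $\phi\in H^2$. Its trace $h$ is therefore continuous and belongs to $H^1(\partial\Omega)$. By lifting and the density of $C_c^\infty$ in $H_0^1$, it suffices to approximate $h$ in $H^1(\partial\Omega)$ by smooth solutions of $(n\times\nabla G)\cdot\nabla h=0$.

The preimage in $\partial\Omega$ of the regular values of $G|_{\partial\Omega}$ is a finite union of open annuli $A_i$, foliated by closed level curves. On $A_i$ we have $h=h_i(G)$ with $h_i\in H^1_{\rm loc}$.

Let $x\in\partial A_i$. Then $G(x)$ is an endpoint of the interval $G(A_i)$. Every small disc around $x$ meets all the level curves of $A_i$ whose level is close enough to $G(x)$. By continuity, $h(x)$ is the limit of $h_i$ at that endpoint. So $h$ takes only finitely many values on $\bigcup_i\partial A_i$.

Let $\Theta_\delta$ be the Lipschitz function vanishing at $0$, with derivative $0$ within distance $\delta$ of these values and derivative $1$ elsewhere. Then $\Theta_\delta(h)\to h$ in $H^1(\partial\Omega)$, and $\Theta_\delta(h)$ solves the same equation. We may therefore assume that $h$ is locally constant near $\bigcup_i\partial A_i$.

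Now mollify each $h_i$ away from the endpoints of its interval. Also mollify $h$ on a compact subset of $\partial\Omega\setminus\bigcup_i\overline{A_i}$. On that open set $G$ is locally constant, so the equation is void there. This gives the required approximation. ∎
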